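\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cc}{C^{\infty}_{cs}}

\begin{document}
\begin{center}
{\LARGE\bfseries A short computation of the spectra of sine-cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Kr\"oncke's formulas for the eigenvalues and multiplicities of the Laplace--Beltrami operator, the connection Laplacian on $1$-forms and the Einstein operator on the sine-cone over a positive Einstein manifold. The divergence equation is solved on a conformally equivalent cylinder. Contraction with one vector field then reduces all three eigenvalue problems to Gegenbauer's equation.
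\end{abstract}

\section{Introduction and main result}
Let $(M,g)$ be an Einstein manifold, so that $\ric_g$ is a constant multiple of $g$. Up to gauge terms, the Einstein equation linearizes at $g$ to an elliptic operator on symmetric $2$-tensors, the Einstein operator. Its spectrum on transverse traceless tensors detects infinitesimal deformations and instabilities of $g$, see \cite[Chapters 4 and 12]{Bes08}. This spectrum is rarely known explicitly. The classical example is the round sphere, treated for instance by Higuchi \cite{Hig87} and Boucetta \cite{Bou09}.

Sine-cones provide singular examples, and some of them are limits of B\"ohm's smooth Einstein metrics \cite{Boh98}. Kr\"oncke studied their stability in \cite{Kro18}, using the mode expansion of \cite{Kro17}. In \cite{Kro21} he computed their spectra and deduced stability and rigidity theorems. More recently, Verger \cite{Ver26} used unstable directions on sine-cones to show that the index of the B\"ohm metrics diverges.

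The computation in \cite{Kro21}, which is the only one we know of, is long. In this paper we replace it by a short argument which treats functions, $1$-forms and $2$-tensors together. No result of \cite{Kro17,Kro18,Kro21} is used in the proof.

\subsection{The three spectra}
Throughout, $(M^n,g)$ is closed and connected, and
\[
(\wt M,\wt g)=\big((0,\pi)\times M,\ d\theta^2+\sin^2\theta\cdot g\big)
\]
is its sine-cone. We consider
\begin{itemize}
\item the Laplace--Beltrami operator $\Delta_0=\nabla^*\nabla$ on functions,
\item the connection Laplacian $\Delta_1=\nabla^*\nabla$ on $1$-forms,
\item the Einstein operator $\Delta_E=\nabla^*\nabla-2\mathring R$ on symmetric $2$-tensors, where $\mathring Rh_{ij}=R_{iklj}h^{kl}$ and $\mathring Rg=\ric$.
\end{itemize}
Operators on $\wt M$ carry a tilde. Their spectra are those of the Friedrichs extensions from the space $\Cc$ of smooth sections with compact support.

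\begin{thm}[Kr\"oncke {\cite[Theorem 1.1]{Kro21}}]\label{thm:main}
Suppose that $n\geq3$ and $\ric_g=(n-1)g$. Counting multiplicities, there are explicit formulas for
\begin{itemize}
\item[(i)] $\spec(\wt\Delta_0)$ in terms of $\spec(\Delta_0)$,
\item[(ii)] $\spec(\wt\Delta_1)$ in terms of $\spec(\Delta_0)$ and $\spec(\Delta_1)$,
\item[(iii)] $\spec(\wt\Delta_E)$ in terms of $\spec(\Delta_0)$, $\spec(\Delta_1)$ and $\spec(\Delta_E)$, whenever $\wt\Delta_E$ is bounded below. This is the case exactly if $\Delta_E\geq-\frac{(n-1)^2}{4}$ on the transverse traceless tensors of $M$.
\end{itemize}
\end{thm}

The formulas are stated in Theorems \ref{thm:functions}, \ref{thm:forms} and \ref{thm:einstein}. These are Theorems 2.1, 2.4 and 2.11 and Lemma 2.10 in the arXiv version of \cite{Kro21}, with the same hypotheses and including all exceptional cases.

\subsection{The method}
The essential point is to find the divergence-free eigensections. We use two observations.

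First, $\wt M$ is conformal to the cylinder $\R\times M$, and the divergence equation for trace-free tensors is conformally invariant \cite{Yor73}. On the cylinder it has constant coefficients. Its general solution contains one free function of one variable for each admissible eigensection on $M$.

Second, contraction with $X=\mathrm{grad}\cos\theta$ intertwines the three operators on divergence-free trace-free tensors. Suppose that $h$ is such a tensor and that $\iota_Xh$ solves an eigenvalue equation. Then the error in the corresponding equation for $h$ is divergence-free and annihilated by $\iota_X$, and for our tensors this forces it to vanish. So we only ever apply the operators to a function of $\theta$ times a divergence-free tensor on $M$.

Reducing a tensor equation to one of its components is an old idea. Higuchi \cite{Hig87} builds the tensor harmonics of $S^{n+1}$ from those of $S^n$ in this way, and it is the principle behind the master equations of black hole perturbation theory \cite{KI03}. For eigentensors on other warped products, see Delay \cite{Del07}. Closest to our argument is \cite{Kro21}, where tensors on the metric cone over $\wt M$ are recovered from their components along a parallel vector field, whose tangential part is our $X$. There the eigenvalue equation is written out as systems of three, three and seven coupled partial differential equations, which are then verified one by one. The second observation makes these systems unnecessary. The first replaces the auxiliary cones and reduces completeness to the Weierstrass approximation theorem.

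\section{Computing the spectra}
We begin with notation and standard facts. Let $(N^m,g_N)$ satisfy $\ric=(m-1)g_N$. We have in mind $N=M$ and $N=\wt M$, see the appendix. Statements about functions will not need the Einstein condition.

For $p\in\{0,1,2\}$, let $S^p_0N$ be the bundle of trace-free symmetric $p$-tensors and $T_p(N)$ the space of its smooth sections with vanishing divergence $\delta=-\mathrm{tr}\nabla$. Thus $T_0$ consists of all smooth functions, $T_1$ of the coclosed $1$-forms and $T_2$ of the transverse traceless tensors. Put
\[
A_0=\Delta_0,\qquad A_1=\Delta_1+1,\qquad A_2=\Delta_E .
\]
Let $\delta^*$ be the symmetrized covariant derivative, and define $Ku=du$ on functions and $K\omega=\delta^*\omega+\frac1m(\delta\omega)g_N$ on $1$-forms. Then $K$ is the formal adjoint of $\delta$ on trace-free tensors. Lichnerowicz's commutation formulas \cite{Lic61} and the Ricci identity give
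\begin{equation}\label{eq:comm}
\begin{aligned}
\Delta_1Ku&=K(\Delta_0-m+1)u, &\Delta_E(ug_N)&=(\Delta_0u-2(m-1)u)\,g_N,\\
\Delta_EK\omega&=K(\Delta_1-m+1)\omega, &2\delta K\omega&=(\Delta_1-m+1)\omega+(1-\tfrac2m)\,d\delta\omega .
\end{aligned}
\end{equation}
Taking adjoints, we see that $A_p$ preserves $T_p(N)$. Moreover, if $A_0v=av$, or if $\omega\in T_1(N)$ and $A_1\omega=a\omega$, then
\begin{equation}\label{eq:deltaK}
\delta Kv=av,\qquad \delta K^2v=\frac{(m-1)(a-m)}{m}\,Kv,\qquad \delta K\omega=\frac{a-m}{2}\,\omega .
\end{equation}

On $M$, let $0=\lambda_0<\lambda_1<\dots$, $\mu_1<\mu_2<\dots$ and $\kappa_1<\kappa_2<\dots$ be the eigenvalues of $\Delta_0$, $\Delta_1|_{T_1(M)}$ and $\Delta_E|_{T_2(M)}$. Fix an $L^2$-orthonormal eigenbasis of $A_q$ on each $T_q(M)$ and call its elements \emph{modes of rank $q$}. We write $a$ for the eigenvalue of a mode, so $a$ is one of the numbers $\lambda_i$, $\mu_i+1$, $\kappa_i$. A mode $\sigma$ of rank $q$ is \emph{$p$-admissible} if $q\leq p$ and $K^{p-q}\sigma\neq0$.

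For $p=1,2$, the decompositions of Hodge and York \cite{Yor73} state that
\[
C^\infty(S^p_0M)=K\big(C^\infty(S_0^{p-1}M)\big)\oplus T_p(M).
\]
Together with \eqref{eq:deltaK}, they show that
\begin{equation}\label{eq:basisM}
\{K^{p-q}\sigma\mid\sigma\text{ is $p$-admissible}\}\quad\text{is an orthogonal basis of }L^2(S^p_0M).
\end{equation}
Computing the norms of these tensors by \eqref{eq:deltaK}, we get $a\geq n$ for all nonconstant modes of rank $0$ or $1$. We also see that the modes of rank $q\leq p$ which are not $p$-admissible are the constant function, if $p\geq1$, and the modes of rank $0$ or $1$ with $a=n$, if $p=2$. By \eqref{eq:comm} and \eqref{eq:basisM}, the full spectra of $\Delta_0,\Delta_1,\Delta_E$ determine the $\mu_i$ and $\kappa_i$ with their multiplicities.

As in \cite{Kro21}, let
\[
\xi_n(a)=-\frac{n-1}{2}+\sqrt{\frac{(n-1)^2}{4}+a},\qquad \eta_n(y)=y(y+n-1).
\]
Then $\eta_n(\xi_n(a))=a$ and $\xi_n(n)=1$. For $j\in\N_0$ we abbreviate
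\[
\wh\lambda_{i,j}=\eta_{n+1}(\xi_n(\lambda_i)+j),\quad
\wh\mu_{i,j}=\eta_{n+1}(\xi_n(\mu_i+1)+j),\quad
\wh\kappa_{i,j}=\eta_{n+1}(\xi_n(\kappa_i)+j).
\]
Unless stated otherwise, these numbers are counted with the multiplicity of $\lambda_i$, $\mu_i$ and $\kappa_i$, respectively. If several entries of a list coincide, their multiplicities add.

Finally, put $\rho=\sin\theta$ and $x=\cos\theta$, and define $t\in\R$ by $x=\tanh t$. With $'=\partial_t$ and $g_c=dt^2+g$, we have
\begin{equation}\label{eq:cyl}
\wt g=\rho^2g_c,\qquad \rho=\frac1{\cosh t},\qquad \rho'=-x\rho,\qquad x'=1-x^2,\qquad X=\mathrm{grad}_{\wt g}\,x=\partial_t .
\end{equation}
We write $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$. For $R\geq1$ we use the cutoff functions $\chi_R=\chi(t/R)$, where $\chi\in\Cc(\R)$ equals $1$ near $0$.

\subsection{Divergence-free eigensections}\label{sec:core}
Fix $p\in\{0,1,2\}$. In this subsection we assume that $n\geq p+1$, that $\ric_g=(n-1)g$ if $p\geq1$, and that $\kappa_1\geq-\frac{(n-1)^2}4$ if $p=2$. Let $\cH_p\subset L^2(S^p_0\wt M)$ be the closed subspace of sections whose divergence vanishes weakly. In particular, $\cH_0=L^2(\wt M)$.

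For a $p$-admissible mode $\sigma$ of rank $q$, set $\xi=\xi_n(a)$ and $\gamma=\xi+q-p$. Then
\begin{equation}\label{eq:gamma}
\gamma\geq-\frac{n-1}{2},\qquad\text{with strict inequality if }q<p.
\end{equation}
Indeed, if $q<p=1$, then $\xi\geq1$ and $\gamma\geq0$. If $q<p=2$, then $\xi>1$ and $\gamma>-1$.

Given such a mode and a function $\varphi(t)$, define $h^p_\sigma[\varphi]=\rho^{1-n}H^p_\sigma[\varphi]$ by the following formulas, where $v$ has rank $0$ and $\omega$ has rank $1$:
\begin{equation}\label{eq:H}
\begin{aligned}
H^q_\sigma[\varphi]&=\varphi\,\sigma,\\
H^1_v[\varphi]&=\varphi v\,dt+\frac{\varphi'}{a}Kv,\\
H^2_\omega[\varphi]&=\varphi\,dt\odot\omega+\frac{2\varphi'}{a-n}K\omega,\\
H^2_v[\varphi]&=\varphi v\Big(dt^2-\frac1ng\Big)+\frac{\varphi'}{a}\,dt\odot Kv+\frac{n\varphi''-a\varphi}{(n-1)a(a-n)}K^2v .
\end{aligned}
\end{equation}
Since $X=\partial_t$, we have
\begin{equation}\label{eq:lower}
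\iota_Xh^p_\sigma[\varphi]=h^{p-1}_\sigma[\varphi]\qquad\text{if }q<p .
\end{equation}
Let $P_j$ be the Gegenbauer polynomial of degree $j$ with parameter $\xi+\frac n2>0$. By \cite[Section 4.7]{Sze75}, it satisfies
\begin{equation}\label{eq:geg}
-(1-x^2)\,\partial_x^2P_j+(2\xi+n+1)\,x\,\partial_xP_j=j(j+2\xi+n)P_j,
\end{equation}
and the $P_j$ are orthogonal on $[-1,1]$ for the weight $(1-x^2)^{\xi+(n-1)/2}$.

\begin{prop}\label{prop:core}
For $p$-admissible $\sigma$ and $j\in\N_0$, let $\psi^p_{\sigma,j}=h^p_\sigma\big[\rho^{\,n-1+q+\xi}P_j(x)\big]$. Then
\begin{itemize}
\item[(i)] $\psi^p_{\sigma,j}\in T_p(\wt M)$ and $\wt A_p\psi^p_{\sigma,j}=\eta_{n+1}(\xi+j)\,\psi^p_{\sigma,j}$,
\item[(ii)] $|\wt\nabla^l\psi^p_{\sigma,j}|_{\wt g}=O(\rho^{\gamma-l})$ for every $l\in\N_0$,
\item[(iii)] the $\psi^p_{\sigma,j}$ form an orthogonal basis of $\cH_p$.
\end{itemize}
\end{prop}

We first show that \eqref{eq:H} is the general solution of the divergence equation. Let $\mathcal W_\sigma$ be the Sobolev space of functions whose derivatives of order $0,\dots,p-q$ lie in $L^2(\R,\rho^{3-n-2p}dt)$.

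\begin{lem}\label{lem:div}
For $p$-admissible $\sigma$, the tensors $h^p_\sigma[\varphi]$ are divergence-free, and $h^p_\sigma:\mathcal W_\sigma\to\cH_p$ is bounded and injective. The space $\cH_p$ is the orthogonal Hilbert sum of the images of these maps.
\end{lem}

\begin{proof}
Write a section of $S^p_0\wt M$ as $h=\rho^{1-n}H$. Then
\begin{equation}\label{eq:norm}
\|h\|^2_{L^2(\wt g)}=\int_\R\int_M|H|^2_{g_c}\,\rho^{3-n-2p}\,dV_g\,dt .
\end{equation}
For $p=0$, the lemma is just the expansion in eigenfunctions of $M$. So let $p\geq1$. For a test function $u$ or a test vector field $Y$, we have
\[
\langle h,du\rangle_{\wt g}\,dV_{\wt g}=\langle H,du\rangle_{g_c}\,dV_{g_c},\qquad
\langle h,L_Y\wt g\rangle_{\wt g}\,dV_{\wt g}=\langle H,L_Yg_c\rangle_{g_c}\,dV_{g_c},
\]
respectively, where the second identity uses that $H$ is trace-free. Hence $h$ is divergence-free for $\wt g$ exactly if $H$ is divergence-free for $g_c$. Write
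\[
H=f\,dt+\alpha\quad(p=1),\qquad H=f\Big(dt^2-\frac1ng\Big)+dt\odot\alpha+k\quad(p=2),
\]
where $f,\alpha,k$ are $t$-dependent sections of $S^0_0M$, $S^1_0M$, $S^2_0M$. The summands are pointwise orthogonal. As $g_c$ is a product, the divergence equation reads
\begin{equation}\label{eq:div}
f'=\delta\alpha\qquad\text{and, if $p=2$,}\qquad \alpha'=\delta k+\frac1n\,df .
\end{equation}

Expand $f,\alpha,k$ in the bases \eqref{eq:basisM}. Testing \eqref{eq:div} against functions of $t$ times basis elements and using \eqref{eq:deltaK}, we obtain separate equations for each mode, valid in the sense of distributions.
\begin{itemize}
\item The coefficient $\varphi$ of a mode of rank $p$ is unconstrained.
\item If $p=2$ and $\omega$ has rank $1$, the terms $\varphi\omega$ in $\alpha$ and $\zeta K\omega$ in $k$ satisfy $\varphi'=\frac{a-n}2\zeta$.
\item If $v$ has rank $0$, the terms $\varphi v$ in $f$ and $\beta Kv$ in $\alpha$ satisfy $\varphi'=a\beta$. If $p=2$ and $a\neq0$, the term $\zeta K^2v$ in $k$ satisfies in addition $\beta'=\frac{(n-1)(a-n)}n\zeta+\frac1n\varphi$.
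\end{itemize}
For an admissible mode we solve for $\beta$ and $\zeta$, which gives \eqref{eq:H}. By \eqref{eq:norm}, the result is square integrable exactly if $\varphi\in\mathcal W_\sigma$, and its norm is equivalent to that of $\varphi$.

For the remaining modes, the equations give $\varphi'=0$, or $\varphi''=\varphi$ and $\beta=\varphi'/n$. The weight in \eqref{eq:norm} is at least $1$, so $h\in L^2$ implies $\varphi\in L^2(\R,dt)$. Hence $\varphi=0$, and these modes do not contribute.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
(i) By Lemma \ref{lem:div}, $\psi^p_{\sigma,j}\in T_p(\wt M)$. Put $\nu=\eta_{n+1}(\xi+j)$. We prove the eigenvalue equation by induction on $p-q$.

If $p=q$, then $\psi^p_{\sigma,j}=y\rho^p\sigma$ with $y=\rho^\xi P_j(x)$. Using $a=\xi(\xi+n-1)$ and \eqref{eq:geg}, we get
\begin{align*}
-\partial_\theta^2y-n\cot\theta\,\partial_\theta y+a\rho^{-2}y
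&=\rho^\xi\big(-(1-x^2)\partial_x^2+(2\xi+n+1)x\,\partial_x+\xi(\xi+n)\big)P_j\\
&=(\xi+j)(\xi+j+n)\,y=\nu y .
\end{align*}
So the claim follows from Lemma \ref{lem:tangential}.

If $p>q$, consider the error $r=(\wt A_p-\nu)\psi^p_{\sigma,j}\in T_p(\wt M)$. By Lemma \ref{lem:contraction}, \eqref{eq:lower} and induction,
\[
\iota_Xr=(\wt A_{p-1}-\nu)\psi^{p-1}_{\sigma,j}=0 .
\]
Therefore $r$ is a $t$-dependent tensor on $M$, and \eqref{eq:div} shows that $r(t)\in T_p(M)$ for all $t$. Now let $\tau$ be a mode of rank $p$ and $y\in\Cc(\R)$. By Lemma \ref{lem:tangential}, $(\wt A_p-\nu)(y\tau)$ is again a function of $t$ times $\tau$. By \eqref{eq:H} and \eqref{eq:basisM}, $\psi^p_{\sigma,j}$ is orthogonal to $\tau$ on every slice $\{t\}\times M$. Thus
\[
(r,y\tau)_{L^2}=\big(\psi^p_{\sigma,j},(\wt A_p-\nu)(y\tau)\big)_{L^2}=0 .
\]
Since $y$ and $\tau$ are arbitrary, $r=0$.

(ii) By \eqref{eq:cyl} and \eqref{eq:H}, $\psi^p_{\sigma,j}$ and all its $g_c$-covariant derivatives are $O(\rho^{\xi+q})$ in the $g_c$-norm. The connections of $g_c$ and $\wt g$ differ by a tensor which is $g_c$-bounded with all derivatives, because $(\log\rho)'=-x$. Hence $|\wt\nabla^l\psi^p_{\sigma,j}|_{g_c}=O(\rho^{\xi+q})$. Passing to the $\wt g$-norm multiplies this by $\rho^{-p-l}$.

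(iii) By Lemma \ref{lem:div}, we may fix $\sigma$. Put $b=n-1+q+\xi$. The function $\rho^b$ lies in $L^2(\R,\rho^{3-n-2p}dt)$, since $2b+3-n-2p=n+1+2\gamma>0$ by \eqref{eq:gamma}. So $\rho^bQ(x)\in\mathcal W_\sigma$ for every polynomial $Q$, and for completeness we have to show that these functions are dense.

Cutting off with $\chi_R$ and mollifying shows that $\Cc(\R)$ is dense in $\mathcal W_\sigma$. Any $\varphi\in\Cc(\R)$ equals $\rho^bF(x)$ for some $F\in\Cc((-1,1))$. By \eqref{eq:cyl}, the function $\varphi-\rho^bQ(x)$ and its first two derivatives are bounded by $C\rho^b\|F-Q\|_{C^2([-1,1])}$. The Weierstrass theorem now gives the density.

If $q=p$, orthogonality of the $\psi^p_{\sigma,j}$ is orthogonality of the $P_j$. If $q<p$, we apply Green's formula on $\{|t|\leq R\}$ to two of them. By (ii), the boundary terms are $O(\rho^{2\gamma+n-1})$, which tends to $0$ by \eqref{eq:gamma}. The eigenvalues $\eta_{n+1}(\xi+j)$ are distinct, so the two sections are orthogonal.
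\end{proof}

The proof of (iii) also shows that $\cH_p$ is the $L^2$-closure of $T_p(\wt M)\cap\Cc$.

\subsection{The Laplace--Beltrami operator}
\begin{thm}\label{thm:functions}
For any closed $(M^n,g)$, $n\geq1$, the spectrum of $\wt\Delta_0$ consists of the eigenvalues $\wh\lambda_{i,j}$ with $i,j\geq0$.
\end{thm}

To identify the self-adjoint extension, we use the following lemma for all three operators.

\begin{lem}\label{lem:friedrichs}
Let $L$ be one of $\wt\Delta_0,\wt\Delta_1,\wt\Delta_E$. Suppose that $L^2$ has an orthogonal basis of smooth sections $e_k$ with
\[
Le_k=\nu_ke_k,\qquad \inf_k\nu_k>-\infty,\qquad |e_k|_{\wt g}=O(\rho^{-(n-1)/2}).
\]
Then $L$ is bounded below on $\Cc$, and the $e_k$ are eigenvectors of its Friedrichs extension.
\end{lem}

\begin{proof}
For $\psi\in\Cc$, Parseval's identity gives $(L\psi,\psi)=\sum_k\nu_k(\psi,e_k)^2/\|e_k\|^2\geq(\inf_k\nu_k)\|\psi\|^2$. For a function $u\in\Cc$, integration by parts gives the usual localization formula
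\[
(L(ue_k),ue_k)=\nu_k\|ue_k\|^2+\big\||du|\,e_k\big\|^2 .
\]
Moreover,
\[
\big\||d\chi_R|\,e_k\big\|^2=\int_\R\int_M(\chi_R')^2\rho^{n-1}|e_k|_{\wt g}^2\,dV_g\,dt=O(R^{-1}).
\]
Taking $u=\chi_R-\chi_{R'}$, we see that $\chi_Re_k$ is Cauchy in the form norm as $R\to\infty$. So $e_k$ lies in the form domain. Since $Le_k\in L^2$, it lies in the domain of the Friedrichs extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions}]
Apply Lemma \ref{lem:friedrichs} to the basis from Proposition \ref{prop:core} with $p=0$. Here, as in the next two theorems, only finitely many of the listed eigenvalues lie below any given bound, so they form the entire spectrum.
\end{proof}

\subsection{The connection Laplacian on one-forms}
\begin{thm}\label{thm:forms}
Let $n\geq2$ and $\ric_g=(n-1)g$. The operator $\wt\Delta_1$ preserves the orthogonal splitting $L^2(T^*\wt M)=\ol{d(\Cc(\wt M))}\oplus\cH_1$. Its spectrum consists of the following eigenvalues, with $j\geq0$:
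\begin{itemize}
\item[(i)] on $\ol{d(\Cc(\wt M))}$, the numbers $\wh\lambda_{i,j}-n$ with $(i,j)\neq(0,0)$,
\item[(ii)] on $\cH_1$, the numbers $\wh\lambda_{i,j}-1$ and $\wh\mu_{i,j}-1$ with $i\geq1$.
\end{itemize}
\end{thm}

The complement of $\cH_p$ is described by the next lemma.

\begin{lem}\label{lem:complement}
Let $p\in\{1,2\}$. Let $(e_k)$ be an orthogonal basis of $L^2(S^{p-1}_0\wt M)$ consisting of smooth eigenvectors of the Friedrichs extension of $\wt\Delta_{p-1}$, and suppose that $\wt\delta\wt Ke_k=c_ke_k$. Then the $\wt Ke_k$ with $c_k\neq0$ form an orthogonal basis of $\cH_p^\perp=\ol{\wt K(\Cc)}$ in $L^2(S^p_0\wt M)$, and the others vanish.
\end{lem}

\begin{proof}
The form domain of $\wt\Delta_{p-1}$ is the completion $H^1_0$ of $\Cc$ in the norm $(\|\psi\|^2+\|\wt\nabla\psi\|^2)^{1/2}$. The map $\wt K:H^1_0\to L^2$ is bounded, and both $\Cc$ and the span of the $e_k$ are dense in $H^1_0$. So their images have the same closure, which is $\cH_p^\perp$ by the definition of $\cH_p$. The identity $(\wt Ke_k,\wt K\psi)=c_k(e_k,\psi)$ holds for $\psi\in\Cc$, hence on $H^1_0$. Now take $\psi=e_l$.
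\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Let $u=\psi^0_{v,j}$ run through the eigenbasis of $\wt\Delta_0$. By Lemma \ref{lem:complement}, the $du$ with $(i,j)\neq(0,0)$ form an orthogonal basis of the first summand. By \eqref{eq:comm} with $m=n+1$, they have the eigenvalues in (i). Proposition \ref{prop:core} with $p=1$ provides an orthogonal basis of $\cH_1$ with the eigenvalues in (ii).

Every element $e$ of the combined basis satisfies
\begin{equation}\label{eq:bounds}
|e|_{\wt g}=O(1),\qquad |\wt\nabla e|_{\wt g}=O(\rho^{-1}).
\end{equation}
For nonconstant modes this follows from Proposition \ref{prop:core} (ii), because $\xi\geq1$. For the constant mode, $u$ is a polynomial in $x$, and we use $|dx|_{\wt g}=\rho$ and $\wt\nabla dx=-x\wt g$. So Lemma \ref{lem:friedrichs} applies.
\end{proof}

\subsection{The Einstein operator}
Besides $\cH_2$, we consider the closed subspaces
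\[
\mathcal S=\ol{\{u\wt g+\wt K^2w\mid u,w\in\Cc(\wt M)\}},\qquad
\mathcal V=\ol{\wt\delta^*\big(T_1(\wt M)\cap\Cc\big)}
\]
of $L^2(S^2\wt M)$. Note that $\wt K^2w$ is the trace-free Hessian of $w$.

\begin{thm}\label{thm:einstein}
Let $n\geq3$ and $\ric_g=(n-1)g$. Then $\wt\Delta_E$ is bounded below if and only if $\kappa_1\geq-\frac{(n-1)^2}4$. In this case, it preserves the orthogonal splitting $L^2(S^2\wt M)=\mathcal S\oplus\mathcal V\oplus\cH_2$, and its spectrum consists of the following eigenvalues, with $j\geq0$.
\begin{itemize}
\item[(i)] On $\mathcal S$, the numbers $\wh\lambda_{i,j}-2n$ with $i\geq0$. The multiplicity is $\mult(\lambda_i)$ for $(i,j)=(0,0)$ and $(0,1)$, and also for $(1,0)$ if $\lambda_1=n$. Otherwise it is $2\,\mult(\lambda_i)$.
\item[(ii)] On $\mathcal V$, the numbers $\wh\lambda_{i,j}-n-1$ and $\wh\mu_{i,j}-n-1$ with $i\geq1$. The pair $(i,j)=(1,0)$ is omitted from the first list if $\lambda_1=n$, and from the second if $\mu_1=n-1$.
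\item[(iii)] On $\cH_2$, the numbers $\wh\lambda_{i,j}$ with $\lambda_i>n$, the numbers $\wh\mu_{i,j}$ with $\mu_i>n-1$, and all $\wh\kappa_{i,j}$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $\kappa_1\geq-\frac{(n-1)^2}4$. We apply Lemma \ref{lem:complement} to the eigenbasis of $\wt\Delta_1$ found above, which is possible by \eqref{eq:deltaK}. Adding the pure trace tensors and the basis from Proposition \ref{prop:core}, we obtain an orthogonal basis of $L^2(S^2\wt M)$. It consists of the nonzero tensors among
\[
\psi^0_{v,j}\,\wt g,\qquad \wt K^2\psi^0_{v,j},\qquad \wt K\psi^1_{\sigma,j},\qquad \psi^2_{\sigma,j}.
\]
By \eqref{eq:comm} with $m=n+1$ and Proposition \ref{prop:core} (i), these are eigentensors of $\wt\Delta_E$. With $\nu=\eta_{n+1}(\xi+j)$, their eigenvalues are
\[
\nu-2n,\qquad\nu-2n,\qquad\nu-n-1,\qquad\nu .
\]
By \eqref{eq:deltaK} and Lemma \ref{lem:complement}, a tensor of the second kind vanishes exactly if $\nu\in\{0,n+1\}$, that is, $\xi+j\in\{0,1\}$. One of the third kind vanishes exactly if $\nu=n+1$, that is, $\xi=1$ and $j=0$. This gives the three lists.

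Tensors of the first three kinds are $O(\rho^{-1})$ by Proposition \ref{prop:core} (ii) and \eqref{eq:bounds}, and those of the fourth kind are $O(\rho^\gamma)$. By $n\geq3$ and \eqref{eq:gamma}, all of them are $O(\rho^{-(n-1)/2})$. So Lemma \ref{lem:friedrichs} applies.

We next match the basis with the summands. The spaces $\mathcal S,\mathcal V,\cH_2$ are mutually orthogonal by integration by parts, as $\wt\delta\wt K^2w$ is exact by \eqref{eq:comm}. Clearly $\psi^0_{v,j}\wt g\in\mathcal S$. Write $\psi^0_{v,j}=u$ and $\psi^1_{\sigma,j}=h^1_\sigma[\varphi]$. The estimates in the proof of Proposition \ref{prop:core} (ii) show that
\[
\wt K^2(\chi_Ru)-\chi_R\wt K^2u\qquad\text{and}\qquad \wt Kh^1_\sigma[\chi_R\varphi]-\chi_R\wt Kh^1_\sigma[\varphi]
\]
are $O(R^{-1}\rho^{-2})$, with support in a region $|t|\leq CR$. Since $dV_{\wt g}=\rho^{n+1}dV_g\,dt$ and $n\geq3$, their squared $L^2$-norms are $O(R^{-1})$. So the tensors of the second kind lie in $\mathcal S$ and those of the third kind in $\mathcal V$. As the basis is complete, it splits into bases of $\mathcal S$, $\mathcal V$ and $\cH_2$, as claimed.

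Finally, suppose that $c=\kappa_1+\frac{(n-1)^2}4<0$. Let $\sigma$ be a mode of rank $2$ with eigenvalue $\kappa_1$, and let $h=w(t)\rho^{2-(n-1)/2}\sigma$ with $w\in\Cc(\R)$. Lemma \ref{lem:tangential} and integration by parts give
\[
(\wt\Delta_Eh,h)=\int_\R\big((w')^2+cw^2\big)\,dt-\frac{n^2-1}4\,\|h\|^2,\qquad \|h\|^2=\int_\R\rho^2w^2\,dt .
\]
Choose $w$ such that the first integral is negative, and translate $w$ to infinity. The integral does not change, while $\|h\|\to0$. Hence $\wt\Delta_E$ is unbounded below.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix
\section{Two formulas for Laplace-type operators on the sine-cone}
Let $W$ be the curvature tensor of a metric minus the curvature tensor of constant sectional curvature $1$. On trace-free $2$-tensors we have $\mathring R=\mathring W-1$. So on $S^p_0$,
\begin{equation}\label{eq:Ap}
A_p=\nabla^*\nabla+p-2\mathring W,
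\end{equation}
where the last term occurs only for $p=2$. The curvature formulas for warped products \cite[Section 9.J]{Bes08} give $\wt W=\rho^2W$ as $(0,4)$-tensors. In particular, $\wt W$ vanishes if one argument is $X$, and $\ric_g=(n-1)g$ implies $\ric_{\wt g}=n\wt g$.

\begin{lem}\label{lem:tangential}
For $p\in\{0,1,2\}$, $\sigma\in T_p(M)$ and $y=y(\theta)$,
\[
\wt A_p(y\rho^p\sigma)=\rho^p\big(-\partial_\theta^2y-n\cot\theta\,\partial_\theta y+\rho^{-2}yA_p\big)\sigma .
\]
\end{lem}

\begin{proof}
Let $(e_i)$ be a local orthonormal frame on $M$ which is parallel at a given point. Identify $T\wt M$ isometrically with $\R\partial_\theta\oplus TM$ by $e_i/\rho\mapsto e_i$, so that $\rho^p\sigma$ becomes $\sigma$. Then $\wt\nabla_{\partial_\theta}=\partial_\theta$ and $\wt\nabla_{e_i}=\nabla_{e_i}+xJ_i$. Here $J_i\partial_\theta=e_i$ and $J_ie_j=-\delta_{ij}\partial_\theta$, and $J_i$ acts on tensors as a derivation. At the given point,
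\[
\wt\nabla^*\wt\nabla=-\partial_\theta^2-n\cot\theta\,\partial_\theta-\rho^{-2}\sum_i(\nabla_{e_i}+xJ_i)^2 .
\]
We have $J_i\sigma=0$, $-\sigma(e_i)\,d\theta$ and $-d\theta\odot\sigma(e_i,\cdot)$ for $p=0,1,2$, respectively. Hence $\delta\sigma=0$ gives $\sum_iJ_i\nabla_{e_i}\sigma=0$, and $\mathrm{tr}\,\sigma=0$ gives $\sum_iJ_i^2\sigma=-p\sigma$. So the last term acts on $\sigma$ as $\rho^{-2}(\nabla^*\nabla+px^2)$. Under our identification, $\wt W$ acts as $\rho^{-2}\mathring W$. Since $\rho^{-2}px^2+p=\rho^{-2}p$, the claim follows from \eqref{eq:Ap}.
\end{proof}

\begin{lem}\label{lem:contraction}
For $p\in\{1,2\}$ and $\psi\in T_p(\wt M)$, we have $\wt A_{p-1}\iota_X\psi=\iota_X\wt A_p\psi$.
\end{lem}

\begin{proof}
The Hessian of $x=\cos\theta$ is $-x\wt g$. Thus $\wt\nabla X=-x\cdot\mathrm{id}$ and $\wt\nabla^*\wt\nabla X=X$. The product rule gives
\[
\wt\nabla^*\wt\nabla(\iota_X\psi)=\iota_X\wt\nabla^*\wt\nabla\psi-2x\,\wt\delta\psi+\iota_X\psi=\iota_X(\wt\nabla^*\wt\nabla+1)\psi .
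\]
Now add $(p-1)\iota_X\psi$ and use \eqref{eq:Ap}, noting that $\iota_X$ annihilates the term containing $\wt W$.
\end{proof}

\end{document}
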